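\documentclass{amsart}

\title{A shorter route to $R(3,10) \leq 41$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{comp}[theorem]{Computation}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{abstract}
We shorten Angeltveit's computer-assisted proof that $R(3,10) \leq 41$. Its largest family of graphs, roughly $150$ billion of them, and the separate algorithm that handles that family are replaced by a counting argument. The rest of his computation is still needed, and we quote it without repeating it.
\end{abstract}

\maketitle

\section{Introduction}
Write $R(s,t)$ for the least order at which a graph is forced to contain a clique on $s$ vertices or an independent set on $t$ vertices. The survey \cite{Ra} records what is known for small $s$ and $t$. The first undetermined number of the form $R(3,t)$ is $R(3,10)$.

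\begin{theorem}[Angeltveit \cite{An}] \label{t:main}
Every triangle-free graph on $41$ vertices has an independent set of size $10$. That is, $R(3,10) \leq 41$.
\end{theorem}

The lower bound $R(3,10) \geq 40$ is due to Exoo \cite{Ex}, and the previous upper bound of $42$ to Goedgebeur and Radziszowski \cite{GoRa}. Pandey and Ravi \cite{PaRa} looked for a computer-free proof of Theorem \ref{t:main} and obtained restrictions on a counterexample. The only complete proof we know of is the one in \cite{An}.

That proof builds Ramsey graphs from smaller ones by a general gluing procedure, with one exception. The $7$-regular graphs on $32$ vertices would have to be glued from roughly $150$ billion smaller graphs, so they are found by a second, more intricate algorithm \cite[Section 5]{An}. We show that these graphs never have to be considered. The reason is a count over the $70$ four-element subsets of a neighbourhood of size $8$. This removes the second algorithm, and leaves about $17$ billion graphs of type $(3,8)$. We also do without the equality $R(3,9)=36$ and the classification of the graphs of type $(3,9)$ on $35$ vertices.

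This falls short of an independent proof of Theorem \ref{t:main}. What we prove by hand is a stronger reduction than the one in \cite{An}, namely Corollary \ref{c:reduction}. To finish we quote Computation \ref{comp:An}, which is a proper part of Angeltveit's computation. We have not rerun it, and it still carries most of the difficulty. Nothing else from \cite{An} is assumed.

\subsection{Acknowledgements}
The overall strategy and the weight $\epsilon$ come from \cite{An}, which extends an argument in \cite[Section 5]{GoRa}. Lemma \ref{l:linear} is the deficiency method of Graver and Yackel \cite{GrYa}, used as in \cite{GoRa}. Passing to maximal triangle-free graphs is standard; see \cite{BGS}. The bound of $6$ on the minimum degree appears in \cite{PaRa}, where it is deduced from the classification on $35$ vertices, and the argument of Lemma \ref{l:private} is used there too. Lemma \ref{l:count} is an instance of the deletion method \cite{AlSp}. Our contribution is its application in Section \ref{s:regular}.

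\section{Outline of proof}
As in \cite{An}, $\cR(3,t,n)$ is the set of triangle-free graphs on $n$ vertices with no independent set of size $t$, and $\cR(3,t,n,e \leq e_0)$ consists of those with at most $e_0$ edges. Neighbourhoods in such a graph are independent, so all degrees are less than $t$. The \emph{dual neighbourhood} $G_v$ of a vertex $v$ of $G$ is obtained by deleting $v$ and its neighbourhood $N(v)$. If $G \in \cR(3,t+1,n)$ then $G_v \in \cR(3,t,n-1-d(v))$, and
\begin{equation} \label{e:edges}
 e(G_v) = e(G) - \sum_{u \in N(v)} d(u).
\end{equation}

We use three lists of graphs:
\begin{align*}
 \cL_9 = {} & \cR(3,9,32,e \leq 112) \cup \cR(3,9,33,e \leq 121) \cup \cR(3,9,34,e \leq 130), \\[3pt]
 \cL_8 = {} & \cR(3,8,23,e \leq 53) \cup \cR(3,8,24,e \leq 62) \cup \cR(3,8,25,e \leq 70) \\
 & \cup \cR(3,8,26,e \leq 77) \cup \cR(3,8,27), \\[3pt]
 \cL_7 = {} & \cR(3,7,16,e \leq 21) \cup \cR(3,7,17,e \leq 30) \cup \cR(3,7,18,e \leq 36) \\
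 & \cup \cR(3,7,19,e \leq 41) \cup \cR(3,7,20,e \leq 46).
\end{align*}
The point is that $\cL_8$ omits the graphs with $24$ vertices and $63$ edges.

Suppose that $\cR(3,10,41)$ is not empty. Adding edges creates no independent sets, so it contains a maximal triangle-free graph $\Gamma$, which we now fix. Any two non-adjacent vertices of $\Gamma$ have a common neighbour.

\begin{lemma} \label{l:private}
Let $v$ be a vertex of $\Gamma$ of degree $d$, and let $u \in N(v)$. At most $10-d$ vertices of $\Gamma_v$ have $u$ as their only neighbour in $N(v)$.
\end{lemma}

\begin{proof}
Together with $N(v) \setminus \{u\}$, these vertices form an independent set.
\end{proof}

Call a vertex of $\Gamma$ \emph{low} if its degree is less than $9$, and put
\[
 \epsilon(x) = \sum_{y \in N(x)} \bigl(9-d(y)\bigr), \qquad M = \sum_{y \in V\Gamma} \bigl(9-d(y)\bigr) = 369-2e(\Gamma).
\]
Since $M$ is odd, there are low vertices. A \emph{root} is a low vertex at which $\epsilon$ is smallest among all low vertices.

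\begin{prop} \label{p:root}
The minimum degree of $\Gamma$ is at least $6$. If $v$ is a root then $\Gamma_v \in \cL_9$, and if moreover $\Gamma_v$ has $32$ vertices and $112$ edges then $M = 2\epsilon(v)+1$.
\end{prop}

\begin{proof}
Let $v$ be any vertex, of degree $d$. Each of the $40-d$ vertices of $\Gamma_v$ has a neighbour in $N(v)$, and by Lemma \ref{l:private} all but at most $d(10-d)$ of them have at least two. At most $8d$ edges join $N(v)$ to $\Gamma_v$, so
\[
 2(40-d) - d(10-d) \leq 8d.
\]
This says that $(10-d)^2 \leq 20$, and hence $d \geq 6$.

Now let $v$ be a root. If $v$ has no low neighbour then $\epsilon(v)=0$. If it has a low neighbour $u$, then $N(u)$ and $N(v)$ are disjoint, so $2\epsilon(v) \leq \epsilon(u)+\epsilon(v) \leq M$. As $M$ is odd, $\epsilon(v) \leq (M-1)/2$ in both cases. By \eqref{e:edges},
\[
 e(\Gamma_v) = \frac{369-M}{2} - 9d + \epsilon(v) \leq 184-9d,
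\]
with equality only if $M=2\epsilon(v)+1$. For $d=8,7,6$ the bound is $112$, $121$, $130$.
\end{proof}

The next two statements are proved in Sections \ref{s:census} and \ref{s:regular} respectively.

\begin{prop} \label{p:census}
A graph in $\cL_9$ either has a dual neighbourhood in $\cL_8$, or is $7$-regular on $32$ vertices.
\end{prop}

\begin{prop} \label{p:regular}
If $v$ is a root of $\Gamma$ then $\Gamma_v$ is not a $7$-regular graph on $32$ vertices.
\end{prop}

The three propositions together give the reduction.

\begin{cor} \label{c:reduction}
If $\cR(3,10,41)$ is not empty, it contains a graph of minimum degree at least $6$ with a dual neighbourhood $H \in \cL_9$ that in turn has a dual neighbourhood in $\cL_8$.
\end{cor}

\section{A census of graphs} \label{s:census}
One inequality shows that each list can be built from the one below it.

\begin{lemma} \label{l:linear}
Let $G$ be a triangle-free graph with $n$ vertices and $e$ edges. Suppose that $d(w)^2 + e(G_w) \geq a + b\,d(w)$ for every vertex $w$. Then $(n-2b)e \geq na$, and equality here forces equality at every $w$.
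\end{lemma}

\begin{proof}
Summing \eqref{e:edges} over all vertices gives $\sum_w \bigl(d(w)^2+e(G_w)\bigr) = ne$, while $\sum_w \bigl(a+b\,d(w)\bigr) = na+2be$.
\end{proof}

\subsection{A partial census of $\cR(3,8)$}
This subsection is not needed for Corollary \ref{c:reduction}. It justifies the way $\cL_8$ is generated. We use the following facts from \cite[Tables 1 and 3]{GoRa}: $R(3,7)=23$, and a graph in $\cR(3,7,m)$ has at least $15$, $51$, $60$ edges for $m=15$, $21$, $22$ respectively.

\begin{lemma} \label{l:L7}
Every graph in $\cL_8$ with at most $26$ vertices has a dual neighbourhood in $\cL_7$.
\end{lemma}

\begin{proof}
Let $G \in \cR(3,8,n)$, with $23 \leq n \leq 26$, have no dual neighbourhood in $\cL_7$. Each $G_w$ has $15,16,\ldots,22$ vertices, and then at least
\[
 15,\ 22,\ 31,\ 37,\ 42,\ 47,\ 51,\ 60
\]
edges respectively. The table gives the resulting lower bounds on $d^2+e(G_w)$ for a vertex $w$ of degree $d$, a linear function lying below them, and the conclusion of Lemma \ref{l:linear}. A dash marks a degree that cannot occur.
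\[
\begin{array}{c|cccccccc|c|c}
 n & d=0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & a+bd & \\ \hline
 23 & 60 & 52 & 51 & 51 & 53 & 56 & 58 & 64 & 43+2.5d & 18e \geq 989 \\
 24 & - & 61 & 55 & 56 & 58 & 62 & 67 & 71 & 39.5+4.5d & 15e \geq 948 \\
 25 & - & - & 64 & 60 & 63 & 67 & 73 & 80 & 37+6d & 13e \geq 925 \\
 26 & - & - & - & 69 & 67 & 72 & 78 & 86 & 42+6d & 14e \geq 1092
\end{array}
\]
So $e(G)$ is at least $55$, $64$, $72$, $78$ respectively, and $G \notin \cL_8$.
\end{proof}

\subsection{A partial census of $\cR(3,9)$}
Here the only input is $R(3,8)=28$, due to McKay and Zhang \cite{McZh}.

\begin{proof}[Proof of Proposition \ref{p:census}]
Let $H \in \cL_9$ have $n$ vertices and $e$ edges, and no dual neighbourhood in $\cL_8$. Degrees in $H$ are at most $8$, so each $H_w$ has at least $23$ vertices. It has at most $26$, because $R(3,8)=28$ and $\cR(3,8,27) \subseteq \cL_8$. With $23$, $24$, $25$, $26$ vertices it has at least $54$, $63$, $71$, $78$ edges respectively. As before we tabulate the lower bounds on $d^2+e(H_w)$ and apply Lemma \ref{l:linear}.
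\[
\begin{array}{c|cccc|c|c}
 n & d=5 & 6 & 7 & 8 & a+bd & \\ \hline
 32 & 103 & 107 & 112 & 118 & 73.5+5.5d & 21e \geq 2352 \\
 33 & - & 114 & 120 & 127 & 71+7d & 19e \geq 2343 \\
 34 & - & - & 127 & 135 & 71+8d & 18e \geq 2414
\end{array}
\]
The last two rows give $e \geq 124$ and $e \geq 135$, which is impossible in $\cL_9$. The first row gives $e \geq 112$, so $e=112$ and equality holds at every vertex. In that row the linear function takes the values $101$, $106.5$, $112$, $117.5$, so equality is possible only for $d=7$.
\end{proof}

\section{The special case of a regular dual neighbourhood} \label{s:regular}
We enlarge an independent set of size $8$ by trading four of its vertices for six others. For a set $Y$ of vertices, $e(Y)$ denotes the number of edges with both ends in $Y$.

\begin{lemma} \label{l:count}
Let $I$ be an independent set of $8$ vertices in $\Gamma$, and let $Y$ be a set of vertices each having exactly two neighbours in $I$. Then
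\[
 15|Y| - e(Y) \leq 350.
\]
\end{lemma}

\begin{proof}
For each $4$-element subset $K$ of $I$, let $Y_K$ consist of the vertices of $Y$ whose two neighbours in $I$ both lie in $K$. Deleting one end of each edge of $Y_K$ leaves an independent set of at least $|Y_K|-e(Y_K)$ vertices, and it remains independent when we add the four vertices of $I \setminus K$. Hence
\[
 |Y_K|-e(Y_K) \leq 5.
\]
Sum this over the $\binom{8}{4}=70$ choices of $K$. Each vertex of $Y$ is counted $\binom{6}{2}=15$ times. The two ends of an edge have no common neighbour, so between them they have four neighbours in $I$, and each edge of $Y$ is counted exactly once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:regular}]
Suppose that $v$ is a root and $\Gamma_v$ is $7$-regular on $32$ vertices. Then $I=N(v)$ has $8$ vertices and $e(\Gamma_v)=112$. Every vertex of $\Gamma_v$ has a neighbour in $I$, and has at most two since its degree in $\Gamma$ is at most $9$. Let $X$ be the set of those with one, and $Y$ the set of those with two. In $\Gamma$, the vertices of $X$ have degree $8$ and those of $Y$ have degree $9$. Thus $M = 1+\epsilon(v)+|X|$, and Proposition \ref{p:root} gives
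\[
 |X| = \epsilon(v).
\]

We claim that $|X| \leq 2$. Otherwise $\epsilon(v) \geq 3$, so $I$ contains a low vertex. For any low vertex $u \in I$, the choice of $v$ and Lemma \ref{l:private} give
\[
 3 \leq \epsilon(v) \leq \epsilon(u) = 1+|N(u) \cap X| \leq 3.
\]
So $|X|=3$, and every low vertex of $I$ has two neighbours in $X$. Distinct vertices of $I$ have no common neighbour in $X$, so $I$ contains just one low vertex $u$. Let $x$ be the vertex of $X$ not adjacent to $u$. All its low neighbours lie in $X$, so $\epsilon(x) \leq 2 < \epsilon(v)$. Since $x$ is low, this contradicts the choice of $v$ and proves the claim.

It follows that $e(X) \leq 1$. We have $|Y|=32-|X|$ and $e(Y) = 112-7|X|+e(X)$, so
\[
 15|Y|-e(Y) = 368-8|X|-e(X) \geq 351.
\]
This contradicts Lemma \ref{l:count}.
\end{proof}

\section{Extending the necessary $\cR(3,9)$-graphs}
Let $G' \in \cR(3,t,n)$. A triangle-free graph $G$ with a vertex $v$ of degree $d$ and $G_v=G'$ is specified by independent sets $S_1,\ldots,S_d$ of $G'$, the neighbourhoods in $G'$ of the neighbours of $v$. It lies in $\cR(3,t+1,n+d+1)$ exactly when, for every $K \subseteq \{1,\ldots,d\}$, deleting $\bigcup_{k \in K} S_k$ from $G'$ leaves a graph with independence number at most $t-|K|$. To \emph{glue} $G'$ is to search exhaustively for all such choices. Implementations are described in \cite[Section 3]{GoRa} and \cite[Section 4]{An}.

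The list $\cL_7$ is small enough to generate one vertex at a time. By Lemma \ref{l:L7}, gluing it produces every graph in $\cL_8$ with at most $26$ vertices, and $\cR(3,8,27)$ is listed in \cite{GoRa}. According to the counts in \cite[Section 3.2]{An}, $\cL_8$ has $17\,007\,235\,072$ members. Gluing these produces every graph in $\cL_9$ with a dual neighbourhood in $\cL_8$, about $1.6$ billion graphs. The outcome of gluing once more is the following.

\begin{comp}[{\cite[Sections 3 and 6]{An}}] \label{comp:An}
No graph in $\cL_9$ obtained by gluing a graph in $\cL_8$ is a dual neighbourhood of a graph in $\cR(3,10,41)$ of minimum degree at least $6$.
\end{comp}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:reduction} and Computation \ref{comp:An}, $\cR(3,10,41)$ is empty.
\end{proof}

Computation \ref{comp:An} uses nothing from \cite[Section 5]{An}, nor the graphs in $\cR(3,8,24)$ with $63$ edges, those in $\cR(3,7,16)$ with $22$ to $24$ edges, or the graph in $\cR(3,9,35)$. The saving is mainly in what has to be programmed and checked. In running time it is modest: the discarded algorithm took about six months of the three CPU years reported in \cite{An}.

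We have not been able to remove Computation \ref{comp:An} by the same method. Each vertex of degree $8$ in $\Gamma_v$ has only one neighbour in $N(v)$, and a few such vertices already make $Y$ too small for Lemma \ref{l:count} to give a contradiction.

\end{document}
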